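\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Sharp Form of the Minimum Dissipation Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum Dissipation Principle of Sonnino and Evslin conjectures that a thermodynamic system relaxes to its steady-state along a geodesic. We decide this conjecture for homogeneous systems with smooth kinetics and a linearly stable steady-state, and we find the sharp inequalities that replace it. A metric in which the principle holds exists if and only if the relaxation matrix is a multiple of the identity. Otherwise almost no trajectory is a geodesic, for any smooth metric or affine connection. For arbitrary nonlinear kinetics we compute the optimal values, over all Riemannian metrics, of two worst-case ratios: that of the Glansdorff-Prigogine quantity to its geodesic value, and that of the length of a trajectory to the geodesic distance. Both depend only on the relaxation rates. They are approached on the entire basin of attraction by complete flat metrics, which solve the thermodynamic field equations. The first is attained, even in the presence of resonances, exactly when the extreme rates carry no nontrivial Jordan block.
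\end{abstract}

\section{Introduction}

In 2006 Sonnino and Evslin \cite{SE} gave a Riemannian formulation of the \emph{Thermodynamic Field Theory} (TFT) of ref.~\cite{S00}. A configuration is a point of a manifold whose metric $g$ is the symmetric part of the matrix of transport coefficients. Their account of relaxation consists of three statements:
\begin{description}
\item[1)] \emph{Along a geodesic ending at the steady-state, the covariant Glansdorff-Prigogine quantity is negative.}
\item[2)] \emph{At unit speed, this quantity is smallest along a geodesic.}
\item[3)] \emph{Every relaxing system follows a geodesic.}
\end{description}
The first is a covariant form of the Universal Criterion of Evolution \cite{GP}. The second is a theorem, and the third, the Shortest Path Principle, is a conjecture. The last two together form the \emph{Minimum Dissipation Principle}.

The conjecture was tested in ref.~\cite{ES} on two solutes diffusing from a point source. When the diffusion coefficients are constant and the forces are observed at a suitably moving radius, both forces decay with the same power of the time, and the path is straight. In ref.~\cite{S09} the theory was rebuilt with a more general affine connection, and statement 2) was retained. A different extension, of Onsager-Machlup type, was given in ref.~\cite{SES}. These works do not determine which kinetic equations satisfy statement 3).

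Related questions have been studied outside TFT. Fujiwara and Amari \cite{FA} showed that the gradient flow of the canonical divergence of a dually flat space follows geodesics. Bravetti, Garc\'{\i}a Ariza and Romero-Arias \cite{BGR} recently constructed, for any gradient flow, a connection that makes the trajectories geodesic away from the critical points. Coordinates that straighten a stable flow, but need not be regular at the steady-state, were obtained in refs.~\cite{GSW,KS}. Metrics that make a given flow a gradient flow were constructed away from the steady-state in ref.~\cite{BCF}, and their extension across it was characterized in ref.~\cite{BM}. For linear systems in a \emph{fixed} Euclidean metric, the largest angle between the velocity and the direction of the origin is Gustafson's operator angle \cite{GR,GS}. For symmetric linear systems, the order of magnitude of the length of a trajectory was found in ref.~\cite{GBR}.

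In the present note the kinetics are nonlinear and the metric ranges over all those that are regular at the steady-state, as transport coefficients must be. Let $\lambda_1,\dots,\lambda_n$ be the relaxation rates, which may be complex, and let $a_j=\operatorname{Re}\lambda_j>0$. Define
\begin{align}
\eta_*&=\min_p\ \frac{\sum_jp_ja_j}{\big(\sum_jp_j|\lambda_j|^2\big)^{1/2}},\label{etastar}\\
\Lambda_*&=\max_p\int_0^\infty\Big(\sum_jp_j|\lambda_j|^2e^{-2a_jt}\Big)^{1/2}dt,\label{lamstar}
\end{align}
where $p_j\ge0$ and $\sum_jp_j=1$. We prove that $\eta_*$ is the supremum of the fractions of the geodesic value of the Glansdorff-Prigogine quantity that a metric can guarantee at every state. Likewise $\Lambda_*$ is the infimum of the bounds that a metric can place on the ratio of length to distance. Statement 3) would require $\eta_*=\Lambda_*=1$, which happens only when all the rates coincide.

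The expression (\ref{etastar}) is familiar as the cosine of a normal matrix \cite{GS}. What is new, to our knowledge, is that (\ref{etastar}) and (\ref{lamstar}) solve the nonlinear problem over all metrics, and that a smooth flat metric can reach (\ref{etastar}) with no loss, even when the kinetics cannot be smoothly linearized.

The two ratios are defined in section \ref{defs}. In section \ref{relax} we state the main theorem, show when the Shortest Path Principle fails and solve the linear problem. In section \ref{field} we construct the optimal solutions of the field equations. Section \ref{other} treats metrics with a prescribed entropy production and metrics that are singular at the steady-state. Examples are worked out in the appendices.

\section{Rates, Angles and Lengths}\label{defs}

Consider a homogeneous system with time-independent boundary conditions. Its configuration lies in a smooth $n$-dimensional manifold $M$ without boundary and obeys a kinetic equation $\dot x=F(x)$. We assume throughout:
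\begin{description}
\item[a)] \emph{$F$ is smooth and vanishes at $y$, and the eigenvalues $\lambda_j$ of the relaxation matrix $A=-DF(y)$ have positive real parts.}
\item[b)] \emph{Every trajectory tends to $y$ as $t\to\infty$.}
\end{description}
Assumption b) only says that $M$ has been replaced by the basin of attraction of $y$. We assume neither reciprocity nor proximity to equilibrium.

A metric will mean a smooth Riemannian metric, unless we say otherwise. Given a metric $g$, let $d(x)$ be the distance from $x$ to $y$ and let $\ell(x)$ be the length of the trajectory starting at $x$. Let $V\in T_xM$ be the vector of norm $d(x)$ tangent to a shortest path from $x$ to $y$. Let $W=F/|F|$, and let $\theta$ be the angle between $V$ and $W$. The covariant Glansdorff-Prigogine quantity is evaluated in ref.~\cite{SE} to be
\begin{equation}\label{gp}
\Pi=-|V|\cos\theta ,
\end{equation}
and we take this as its definition. Where $d$ is smooth, $\Pi$ is the derivative of $d^2/2$ with respect to arc length along the trajectory. The skew-symmetric part of the transport coefficients enters neither (\ref{gp}) nor the geodesic equation.

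The geodesic value of $\Pi$ is $-|V|$. We therefore define the \emph{efficiency} and the \emph{detour} of $g$ by
\begin{equation}
\eta(g)=\inf_{x\ne y}\cos\theta,\qquad \Lambda(g)=\sup_{x\neq y}\frac{\ell(x)}{d(x)} .
\end{equation}
The infimum includes every shortest path from $x$ to $y$. The conjecture of ref.~\cite{SE} is that both numbers are equal to one.

For an inner product $G$ on $T_yM$, the corresponding numbers for the linear system $\dot z=-Az$ are
\begin{equation}
\eta(A,G)=\min_{z\neq0}\frac{\ip{z}{Az}}{|z|\,|Az|},\qquad
\Lambda(A,G)=\max_{|z|=1}\int_0^\infty|Ae^{-tA}z|\,dt .
\end{equation}
Brackets, norms and operator norms on $T_yM$ will always be those of $G$. The linear and nonlinear quantities are compared by a standard estimate.

\begin{lemma}\label{pert}
Let the eigenvalues of $B$ have positive real parts. There are $\delta_0,C>0$ with the following property. If $\tilde F$ is a smooth field on $\R^n$ with $|\tilde F(z)+Bz|\le\delta|z|$ everywhere and $\delta\le\delta_0$, then $\tilde F$ is complete. Its trajectory from $z$ stays within $C|z|$ of the origin and tends to it, and the length of this trajectory differs from $\int_0^\infty|Be^{-tB}z|\,dt$ by at most $C\delta|z|$.
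\end{lemma}

\begin{proof}
The field is complete because it grows at most linearly. Choose $c,\beta>0$ with $\|e^{-tB}\|\le ce^{-2\beta t}$ for $t\geq0$, and put $\delta_0=\beta/c$. Duhamel's formula and Gronwall's inequality give $|z(t)|\le ce^{-\beta t}|z|$. Inserting this in Duhamel's formula gives $|z(t)-e^{-tB}z|\le c^2\beta^{-1}\delta e^{-\beta t}|z|$. The two velocities thus differ by at most $(c+c^2\|B\|/\beta)\,\delta e^{-\beta t}|z|$, and we integrate over $t$.
\end{proof}

In coordinates $z$ centered at $y$ we have $F=-Az+O(|z|^2)$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to one near the origin and supported in a small ball. Then
\begin{equation}\label{cut}
\tilde F=\chi F-(1-\chi)Az
\end{equation}
agrees with $F$ near the origin. It satisfies the hypothesis of Lemma \ref{pert} with $B=A$, and $\delta$ tends to zero with the radius of the ball.

Now let $g$ be any metric and put $G=g(y)$. Near $y$ the shortest path is unique, and we have $g=G+O(|z|)$, $V=-z+O(|z|^2)$ and $d=|z|+O(|z|^2)$. Lemma \ref{pert} gives $\ell=\int_0^\infty|Ae^{-tA}z|\,dt+o(|z|)$. Since $A$ is invertible, it follows that
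\begin{equation}\label{local}
\eta(g)\le\liminf_{x\to y}\cos\theta=\eta(A,G),\qquad
\Lambda(g)\ge\limsup_{x\to y}\frac{\ell}{d}=\Lambda(A,G).
\end{equation}
Constraints may confine the system to a submanifold of a larger thermodynamic space. The expansions of $V$ and $d$, and hence (\ref{local}), remain valid if the shortest paths are taken in the larger space.

\section{Relaxation and the Optimal Constants}\label{relax}

The function $\max_j|1-h\lambda_j|^2$ of the real variable $h$ is strictly convex. It has a unique minimum $\rho_*^2<1$, at a point $h_*>0$. The expression $\sum_jp_j(2ha_j-h^2|\lambda_j|^2)$ is linear in $p$ and concave in $h$, so the minimax theorem gives
\begin{equation}\label{rho}
1-\rho_*^2=\min_p\max_h\sum_jp_j\big(2ha_j-h^2|\lambda_j|^2\big)=\eta_*^2 .
\end{equation}
We call a rate \emph{extreme} if $|1-h_*\lambda_j|=\rho_*$. When the rates are real, the extreme ones are the slowest and the fastest. A rate is \emph{semisimple} if all its Jordan blocks in $A$ have size one.

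\begin{theorem}[Sharp Minimum Dissipation Principle]\label{main}
Assume {\rm a)} and {\rm b)}.
\begin{enumerate}
\item[(i)] Every metric satisfies $\eta(g)\le\eta_*$ and $\Lambda(g)\ge\Lambda_*$. This remains true if only the states in an arbitrarily small neighborhood of $y$ are considered.
\item[(ii)] For every $\epsilon>0$ there is a complete flat metric on $M$ such that, at every $x\neq y$,
\begin{equation}\label{sharp}
-|V|\le\Pi\le-(\eta_*-\epsilon)|V|,\qquad d\le\ell\le(\Lambda_*+\epsilon)\,d .
\end{equation}
\item[(iii)] A metric with $\eta(g)=\eta_*$ exists if and only if every extreme rate is semisimple. In that case the metric in {\rm (ii)} can be chosen so that $\Pi\le-\eta_*|V|$ everywhere.
\item[(iv)] A metric in which every trajectory is a geodesic exists if and only if $A$ is a multiple of the identity. It can then be chosen complete and flat.
\end{enumerate}
\end{theorem}

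For $\epsilon<\eta_*$, Eq.~(\ref{sharp}) contains the covariant Universal Criterion of Evolution $\Pi<0$. In these metrics the criterion holds, with an optimal margin, without any postulate on the shape of the trajectories. The proof of the theorem will be completed in Subsec.~\ref{end}.

\subsection{The Shortest Path Principle}

We first show that, unless $A$ is a multiple of the identity, geodesic relaxation is exceptional. In view of refs.~\cite{S09,BGR} we allow any affine connection. Geodesics are understood up to reparametrization.

\begin{theorem}\label{zero}
Suppose that $A$ is not a multiple of the identity.
\begin{enumerate}
\item[(i)] For any smooth affine connection on $M$, the initial states whose trajectories are geodesics form a set of measure zero.
\item[(ii)] If a connection on $M\setminus\{y\}$ makes every trajectory a geodesic, then its coefficients satisfy $\limsup_{z\to0}|z|\,|\Gamma(z)|>0$.
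\end{enumerate}
\end{theorem}

\begin{proof}
(i) The point $y$ has a neighborhood which is a normal neighborhood of each of its points \cite{Wh}. Suppose that the trajectory from $x\neq y$ is a geodesic. It remains in this neighborhood from some point $x_1$ onwards. In normal coordinates centered at $x_1$ it is then a straight segment converging to $y$. It therefore reaches $y$ at a finite value of the affine parameter, and the whole trajectory is $\{\exp_y(sv):0<s\le1\}$ for some $v\ne0$, with $x=\exp_y v$.

In normal coordinates centered at $y$, the vector $F(sv)$ is parallel to $v$ for small $s>0$. Dividing by $s$ and letting $s\to0$, we find that $v$ is a real eigenvector of $A$. These eigenvectors lie in finitely many proper subspaces of $T_yM$. The images of these subspaces under the smooth map $\exp_y$ have measure zero.

(ii) The geodesic equation says that $DF\cdot F+\Gamma(F,F)$ is parallel to $F$. Suppose that $|z|\,|\Gamma(z)|\to0$. Evaluate both vectors at $z=sv$, divide by $s$ and let $s\to0$. Then $A^2v$ is parallel to $Av$ for every $v$. As $A$ is invertible, every nonzero vector is an eigenvector, which is a contradiction.
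\end{proof}

In particular, the exclusion of the critical points in ref.~\cite{BGR} cannot in general be avoided. Part (i) also covers constrained systems, because an ambient geodesic lying in a submanifold is a geodesic of the connection obtained by projecting onto its tangent spaces.

\subsection{The Optimal Efficiency}

We shall use Gustafson's min-max theorem \cite{GR}. We include a proof for real vector spaces.

\begin{lemma}\label{gus}
{\rm (i)} If $|z+hw|\le\rho|z|$ with $h>0$ and $0\le\rho<1$, then
\[
-\ip zw\ge\sqrt{1-\rho^2}\,|z|\,|w|.
\]
{\rm (ii)} If $\eta(A,G)>0$, there is an $h>0$ with $\|I-hA\|^2=1-\eta(A,G)^2$.
\end{lemma}

\begin{proof}
(i) Squaring gives $-2h\ip zw\ge(1-\rho^2)|z|^2+h^2|w|^2$, and the right hand side is at least $2h\sqrt{1-\rho^2}\,|z|\,|w|$.

(ii) The form $\ip z{Az}$ is positive definite, so $\|I-hA\|$ has a minimum $\rho<1$ at some $h>0$. Put $T=I-hA$ and let $E\neq0$ be the subspace on which $|Tz|=\rho|z|$. We have
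\[
|(T-sA)z|^2=|Tz|^2-2s\ip{Tz}{Az}+s^2|Az|^2 .
\]
Suppose that $\ip{Tz}{Az}$ were definite on $E$. On the unit sphere it would be bounded away from zero near $E$, while elsewhere $|Tz|$ is bounded away from $\rho$. A small $s$ of the appropriate sign would then lower the norm, which is impossible. Hence some unit vector $z\in E$ has $Tz\perp Az$. The decomposition $z=Tz+hAz$ is orthogonal, so the cosine of the angle between $z$ and $Az$ is $\sqrt{1-\rho^2}$. By (i), no vector has a smaller cosine.
\end{proof}

The inner products that we need come from the usual rescaling of a real Jordan basis \cite{HJ}. For each $s>0$ there is a basis of $T_yM$ in which
\begin{equation}\label{jordan}
A=A_0+sA_1 .
\end{equation}
Here $A_0$ is block diagonal. It has a $1\times1$ block for each real rate and a block $\left(\begin{smallmatrix}a&-\omega\\ \omega&a\end{smallmatrix}\right)$ for each pair $a\pm i\omega$. The matrix $A_1$ is the nilpotent part of the real Jordan form, and neither matrix depends on $s$. Let $G_s$ be the inner product in which this basis is orthonormal.

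\begin{proposition}\label{angle}
We have $\eta(A,G)\le\eta_*$ for every $G$, and $\eta(A,G_s)\to\eta_*$ as $s\to0$. If $\eta(A,G)=\eta_*$ for some $G$, the extreme rates are semisimple. Conversely, if they are semisimple, then $\eta(A,G_s)=\eta_*$ for all small $s$.
\end{proposition}

\begin{proof}
We may suppose that $\eta(A,G)>0$ and take $h$ from Lemma \ref{gus}. Then
\[
\sqrt{1-\eta(A,G)^2}=\|I-hA\|\ge\max_j|1-h\lambda_j|\ge\rho_* ,
\]
and (\ref{rho}) gives $\eta(A,G)\le\eta_*$. Equality forces $h=h_*$ and $\|I-h_*A\|=\rho_*$. If $\rho_*=0$, then $A$ is a multiple of the identity. Otherwise the powers of $(I-h_*A)/\rho_*$ are bounded, so its eigenvalues of modulus one are semisimple.

The real generalized eigenspaces of $A$ are orthogonal for $G_s$. On the one belonging to $\lambda_j$, the norm of $I-h_*A$ tends to $|1-h_*\lambda_j|$ as $s\to0$, and it equals this number if $\lambda_j$ is semisimple. Thus $\|I-h_*A\|\to\rho_*$, with equality for small $s$ when the extreme rates are semisimple. Lemma \ref{gus}(i) gives the remaining claims.
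\end{proof}

\subsection{The Optimal Detour}

One might hope to shorten the trajectories by choosing a metric in which the relaxation modes are oblique. The following averaging argument shows that this never improves the worst case.

\begin{proposition}\label{length}
We have $\Lambda(A,G)\ge\Lambda_*$ for every $G$, and $\Lambda(A,G_s)\to\Lambda_*$ as $s\to0$.
\end{proposition}

\begin{proof}
By the real Schur decomposition \cite{HJ}, $T_yM$ is a $G$-orthogonal sum of subspaces $E_k$, of dimensions $n_k\in\{1,2\}$, with respect to which $A$ is block triangular. The $k$th diagonal block carries a real rate $\lambda_k$ or a conjugate pair $\lambda_k,\bar\lambda_k$. Conjugate rates contribute the same function of $t$ to (\ref{lamstar}), so the weights there may be indexed by the blocks.

The matrix $B=Ae^{-tA}$ is also block triangular. Its diagonal blocks $B_k$ satisfy
\[
|\det B_k|^{1/n_k}=|\lambda_k|e^{-a_kt}.
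\]
Fix the weights $p_k$. Let $u_k$ be independent random vectors, uniformly distributed on the unit spheres of the spaces $E_k$, and put $z=\sum_k\sqrt{p_k}\,u_k$. Then $|z|=1$, and the distribution of $z$ does not depend on $t$.

Let $\pi_k$ be the orthogonal projection onto $E_k$. Each $u_j$ has mean zero, so the conditional expectation of $\pi_kBz$ given $u_k$ is $\sqrt{p_k}\,B_ku_k$. Put $R_k=(B_k^{\mathsf T}B_k)^{1/2}$, so that $|B_ku_k|=|R_ku_k|\ge\ip{u_k}{R_ku_k}$. Jensen's inequality and the inequality of the arithmetic and geometric means give
\[
\Ex|\pi_kBz|\ge\sqrt{p_k}\;\Ex|B_ku_k|\ge\sqrt{p_k}\,\frac{\tr R_k}{n_k}\ge\sqrt{p_k}\,|\lambda_k|e^{-a_kt}.
\]
We apply Jensen's inequality again, now to the vector with components $|\pi_kBz|$:
\begin{equation}
\Ex|Ae^{-tA}z|\ge\Big(\sum_k\big(\Ex|\pi_kBz|\big)^2\Big)^{1/2}\ge\Big(\sum_kp_k|\lambda_k|^2e^{-2a_kt}\Big)^{1/2}.
\end{equation}
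The integral of the left hand side over $t$ is a mean of lengths of trajectories starting on the unit sphere, so it is at most $\Lambda(A,G)$. Maximizing over $p$ proves the inequality.

For the matrix $A_0$ and the Euclidean norm we have $|A_0e^{-tA_0}z|^2=\sum_kp_k|\lambda_k|^2e^{-2a_kt}$, where $p_k$ is the squared norm of the $k$th block of $z$. The detour of $A_0$ is therefore exactly $\Lambda_*$. The limit follows from (\ref{jordan}) and Lemma \ref{pert} with $B=A_0$.
\end{proof}

\section{Solutions of the Thermodynamic Field Equations}\label{field}

The source-free field equations of ref.~\cite{SE} are Einstein's equations for $g$ coupled to a massive two-form $f$. Any flat metric, with $f=0$, is a solution. We shall show that flat metrics suffice to carry the linear bounds to the whole of $M$, and that the transport coefficients $G$ at the steady-state may be prescribed.

This would be easy if $F$ could be smoothly linearized, but resonances among the rates can prevent that. The classical example is
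\begin{equation}\label{res}
\dot z_1=-z_1,\qquad \dot z_2=-2z_2+z_1^2 ,
\end{equation}
which has no $C^2$ linearization. Hartman's $C^1$ linearization \cite{Ha} yields only a continuous metric. We shall instead use normal form transformations to impose an \emph{inequality}, and we shall see that resonances never obstruct it.

\subsection{Resonances}

Consider the change of coordinates $z\mapsto z+P(z)$, where $P$ is a homogeneous polynomial map of degree $k\ge2$. It leaves the terms of $F$ of degree less than $k$ unchanged, and it adds
\begin{equation}
\mathcal DP(z)=AP(z)-DP(z)Az
\end{equation}
to the term of degree $k$ \cite{Ar}. At a resonance the operator $\mathcal D$ is not onto. However, we shall need to control only one component of $\mathcal DP$.

\begin{lemma}\label{cubic}
Let $T=I-hA$, and let $E$ be a subspace on which $T$ is injective. Every cubic form on $E$ is the restriction of $\ip{Tz}{\mathcal DP(z)}$ for some homogeneous quadratic map $P$.
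\end{lemma}

\begin{proof}
We use an orthonormal basis. If the claim is false, a nonzero linear functional on the cubic forms on $E$ annihilates all these restrictions. Write it as $c\mapsto\sum_im_ic(u_i)$, with finitely many $u_i\in E$. The symmetric tensor $S=\sum_im_i\,u_i\otimes u_i\otimes u_i$ is then nonzero. For each vector $v$ define the symmetric matrix
\[
\Sigma(v)=\sum_im_i\ip{Tu_i}{v}\,u_iu_i^{\mathsf T}.
\]
Take $P(z)=(z^{\mathsf T}Bz)\,v$ with $B$ symmetric. Then
\[
0=\sum_im_i\ip{Tu_i}{\mathcal DP(u_i)}=\tr\Big(B\big[\Sigma(Av)-A\Sigma(v)-\Sigma(v)A^{\mathsf T}\big]\Big).
\]
Since $B$ and $v$ are arbitrary,
\begin{equation}\label{inter}
\Sigma(Av)=A\Sigma(v)+\Sigma(v)A^{\mathsf T}.
\end{equation}

Let $E_0$ be the span of the vectors $S(\xi,\xi',\cdot)$, where $\xi$ and $\xi'$ range over all covectors. Then $0\ne E_0\subset E$, and by symmetry $S\in E_0\otimes E_0\otimes E_0$. The matrix $\Sigma(v)$ is the contraction of $S$ with the covector $\ip{T\,\cdot}{v}$. As $T$ is injective on $E_0$, every linear functional on $E_0$ is the restriction of such a covector. Hence the vectors $\Sigma(v)w$ span $E_0$. By (\ref{inter}),
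\[
A\Sigma(v)w=\Sigma(Av)w-\Sigma(v)A^{\mathsf T}w\in E_0 .
\]
Thus $E_0$ is invariant under $A$, and the injectivity of $T$ gives $TE_0=E_0$.

If $\Sigma(v)=0$, then $v$ is orthogonal to all the vectors $TS(\xi,\xi',\cdot)$, and so to $TE_0=E_0$. Therefore $\Sigma$ maps $E_0$ injectively into $E_0\otimes E_0$. By (\ref{inter}), each eigenvalue of $A$ on $E_0$ is an eigenvalue of $A\otimes I+I\otimes A$ on $E_0\otimes E_0$. It is thus a sum of two eigenvalues of $A$ on $E_0$. This is impossible for an eigenvalue of smallest real part, because all the real parts are positive.
\end{proof}

\subsection{The Nonlinear Regime}

We now prove that the nonlinear terms of the kinetics cost no efficiency at all.

\begin{theorem}\label{flat}
Let $G$ be any inner product on $T_yM$ with $\eta(A,G)>0$, and let $\epsilon>0$. There is a complete flat metric $g$ on $M$ such that
\[
g(y)=G,\qquad \eta(g)=\eta(A,G),\qquad \Lambda(g)\le\Lambda(A,G)+\epsilon .
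\]
Given $\delta>0$, it can be chosen so that, in global Cartesian coordinates centered at $y$, $F$ is a positive function times a field $\tilde F$ with $|\tilde F(z)+Az|\le\delta|z|$.
\end{theorem}

\begin{proof}
Take $h$ from Lemma \ref{gus}, and put $T=I-hA$ and $\rho=\|T\|<1$. Start with a chart centered at $y$, with values in $T_yM$, whose differential at $y$ is the identity. We first modify it, without changing this differential, so that near the origin
\begin{equation}\label{ball}
|z+hF(z)|\le\rho|z| .
\end{equation}

If $\rho=0$, then $A=I/h$. Sternberg's theorem \cite{St} states that a smooth field satisfying a) is smoothly linearizable near $y$ if there is no relation $\lambda_k=\sum_jm_j\lambda_j$ with integers $m_j\ge0$ and $\sum_jm_j\ge2$. Equal rates satisfy no such relation, so (\ref{ball}) holds in linearizing coordinates.

Suppose now that $\rho>0$. The quadratic form $q(z)=\rho^2|z|^2-|Tz|^2$ is nonnegative, and $T$ is injective on its kernel $E$. If $Q$ is the quadratic term of $F$, then
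\begin{equation}
\Delta(z):=\rho^2|z|^2-|z+hF(z)|^2=q(z)-2h\ip{Tz}{Q(z)}+O(|z|^4).
\end{equation}
By Lemma \ref{cubic}, a quadratic change of coordinates makes the cubic term vanish on $E$. The function $q^{1/2}$ is comparable to the distance from $E$, so the cubic term is then $O(q^{1/2}|z|^2)$. Hence there is a constant $C_1$ such that, near the origin,
\begin{equation}\label{quartic}
\Delta(z)\ge\tfrac12q(z)-C_1|z|^4 .
\end{equation}

To overcome the quartic term, consider the quadratic form $b(z)=\int_0^\infty|e^{-tA}z|^2dt$, which satisfies $Db(z)Az=|z|^2$. We make the cubic change of coordinates given by $P(z)=m\,b(z)\,Tz$, where $m$ is a constant. Since $T$ commutes with $A$,
\[
\mathcal DP(z)=-m|z|^2\,Tz .
\]
This adds $2hm|z|^2|Tz|^2+O(|z|^5)$ to $\Delta$. Using $|Tz|^2=\rho^2|z|^2-q(z)$ and (\ref{quartic}), we obtain in the new coordinates
\[
\Delta(z)\ge\big(\tfrac12-2hm|z|^2\big)q(z)+\big(2hm\rho^2-C_1\big)|z|^4-O(|z|^5).
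\]
Fix $m$ with $2hm\rho^2>C_1$. Then $\Delta\ge0$ near the origin, which is (\ref{ball}).

Next define $\tilde F$ on $T_yM$ by (\ref{cut}), with $\chi$ supported where (\ref{ball}) holds. The vector $z+h\tilde F(z)$ is a convex combination of $z+hF(z)$ and $Tz$. Therefore
\begin{equation}\label{everywhere}
|z+h\tilde F(z)|\le\rho|z|\qquad\text{for all }z .
\end{equation}
We may decrease $\delta$ so that $\delta\le\delta_0$ and $C\delta\le\epsilon$, with the constants of Lemma \ref{pert} for $B=A$. We then take the support of $\chi$ so small that $|\tilde F(z)+Az|\le\delta|z|$. The flow $\psi_t$ of $\tilde F$ is complete, and all its trajectories tend to the origin.

Finally we extend the chart along the trajectories, as is done for linearizing charts in ref.~\cite{LM}. Multiply $F$ by a smooth positive function, equal to one near $y$, so that the product is bounded in some complete auxiliary metric. The product has a complete flow $\varphi_t$ with the same oriented trajectories as $F$. Let $\mathcal B$ be a small open coordinate ball centered at $y$ on which it agrees with $\tilde F$. By (\ref{everywhere}), $|z|$ decreases along $\tilde F$, so both flows map $\mathcal B$ into itself and coincide there for $t\ge0$. Define
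\[
\Phi(x)=\psi_{-t}\big(\varphi_t(x)\big)
\]
for any $t\geq0$ with $\varphi_t(x)\in\mathcal B$. Such a $t$ exists by b), and the result does not depend on it. One value of $t$ serves for a neighborhood of $x$, so $\Phi$ is smooth. Exchanging the two flows gives a smooth inverse. Thus $\Phi:M\to T_yM$ is a diffeomorphism which extends the chart on $\mathcal B$ and conjugates the flows.

Let $g$ be the pullback by $\Phi$ of the constant metric $G$. It is complete and flat, and $g(y)=G$. In the coordinates $\Phi$ we have $V=-z$ and $W=\tilde F/|\tilde F|$. Eq.~(\ref{everywhere}) and Lemma \ref{gus}(i) give $\cos\theta\ge\sqrt{1-\rho^2}=\eta(A,G)$ everywhere, and (\ref{local}) then gives $\eta(g)=\eta(A,G)$. Lemma \ref{pert} gives $\Lambda(g)\le\Lambda(A,G)+\epsilon$.
\end{proof}

For the resonant system (\ref{res}) with the Euclidean $G$, one has $h=2/3$ and $T=\operatorname{diag}(1/3,-1/3)$. The term $z_1^2$ cannot be removed. However, the change $z_1\mapsto z_1-z_1z_2/2$ turns $Q$ into $(z_1z_2,z_1^2)$, which is orthogonal to $Tz$, and this is all that the quadratic step requires.

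\subsection{The Sharp Minimum Dissipation Principle}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from (\ref{local}) and Propositions \ref{angle} and \ref{length}. For part (ii), choose $s$ so small that $\eta(A,G_s)>\max(0,\eta_*-\epsilon)$ and $\Lambda(A,G_s)<\Lambda_*+\epsilon/2$. Then apply Theorem \ref{flat} to $G_s$, with $\epsilon/2$ in place of $\epsilon$.

If the extreme rates are semisimple, then $\eta(A,G_s)=\eta_*$ for small $s$, and the same metric has $\eta(g)=\eta_*$. Conversely, if $\eta(g)=\eta_*$, then (\ref{local}) and Proposition \ref{angle} give $\eta(A,g(y))=\eta_*$, so the extreme rates are semisimple. This proves (iii).

If $A$ is a multiple of the identity, then $\eta_*=1$, and (iii) gives a complete flat metric with $\theta=0$ everywhere. Its trajectories are straight segments in the coordinates $\Phi$. For any other $A$, Theorem \ref{zero} applies to the Levi-Civita connection of every metric. This proves (iv).
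\end{proof}

\section{Entropy Production and Singular Metrics}\label{other}

We now ask how these results depend on the class of admissible metrics. Both constructions below use the known device of declaring a vector field to be orthogonal to the level sets of a Lyapunov function; see, for example, ref.~\cite{BCF}.

In TFT the entropy production $\sigma$ is the squared distance from equilibrium. When $y$ is the equilibrium state, one may therefore wish to consider only the metrics that reproduce a measured function $\sigma$. Such a metric has $g(y)=G$, where $2G$ is the Hessian of $\sigma$, so $\eta(g)\le\eta(A,G)$. This bound remains sharp if the field equations are not imposed.

\begin{theorem}\label{sigma}
Let $\sigma:M\to[0,\infty)$ be smooth and proper, with $\sigma(y)=0$ and a positive definite Hessian $2G$ at $y$. Suppose that $d\sigma(F)<0$ away from $y$ and that $\eta(A,G)>0$. For every $\epsilon>0$ and every neighborhood $\mathcal O$ of $y$, there is a complete metric with $d(x)^2=\sigma(x)$, with $\eta(g)\ge\eta(A,G)-\epsilon$, and with $\theta=0$ outside $\mathcal O$.
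\end{theorem}

\begin{proof}
Put $r=\sqrt\sigma$, which is positive away from $y$ because $d\sigma\neq0$ there. By the Morse lemma there is a chart in which $r=|z|$. Let $g_0$ be a metric on $M$ that is Euclidean on a coordinate ball contained in $\mathcal O$, and take a cutoff $\chi$, as in (\ref{cut}), supported in this ball. On $M\setminus\{y\}$ define
\[
Y=\chi\frac z{|z|}+(1-\chi)\frac{F}{dr(F)},\qquad
g(v,v)=dr(v)^2+\big|v-dr(v)Y\big|_{g_0}^2 .
\]
Near $y$ this is the Euclidean metric, so it extends smoothly to $M$. Since $dr(Y)=1$, the field $Y$ is the gradient of $r$ and has unit norm. It follows that $d(x)=r(x)$ and that the shortest paths to $y$ are the integral curves of $-Y$. The metric is complete because $r$ is proper.

The component of $F$ along $-Y$ is $-dr(F)>0$. The orthogonal component is
\[
F-dr(F)Y=\chi\,\big(F-dr(F)\,z/|z|\big).
\]
Thus $\theta=0$ outside the support of $\chi$. On the support, $\tan\theta=\chi\tan\theta_0$, where $\theta_0$ is the Euclidean angle between $F$ and $-z$. By (\ref{local}), $\cos\theta_0\ge\eta(A,G)-\epsilon$ there if the support is small enough.
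\end{proof}

The obstruction to the Shortest Path Principle thus lies at the steady-state itself. It can be removed by letting the transport coefficients be discontinuous at that one point, and $\Lambda_*$ determines how large the discontinuity must be. Call a metric $\hat g$ on $M\setminus\{y\}$ \emph{$K$-regular} if $g\le\hat g\le K^2g$ for some metric $g$ on $M$. Let $K_*$ be the infimum of the numbers $K$ for which some $K$-regular metric makes every trajectory a shortest path to $y$.

\begin{theorem}\label{sing}
The number $K_*$ is finite, and $\Lambda_*\le K_*\le\Lambda_*+\sqrt{\Lambda_*^2-1}$.
\end{theorem}

\begin{proof}
For any such $\hat g$ we have $\ell_g\le\ell_{\hat g}=d_{\hat g}\le Kd_g$. Hence $K\ge\Lambda_*$ by Theorem \ref{main}(i).

For the upper bound we may suppose that $n\ge2$, since $n=1$ is covered by Theorem \ref{main}(iv). For $\tau>0$ the function
\[
\nu(z)=\int_0^\tau|A_0e^{-tA_0}z|\,dt
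\]
is a norm on $\R^n$ which is smooth away from the origin. It satisfies $\nu(z)\le\Lambda_*|z|$, and hence $|\nabla\nu|\le\Lambda_*$. Differentiating along the linear flow gives
\[
\ip{\nabla\nu}{A_0z}=|A_0z|-|e^{-\tau A_0}A_0z|\ge\big(1-\|e^{-\tau A_0}\|\big)|A_0z| .
\]
Let $g$ be the flat metric given by Theorem \ref{flat} for $G_s$, and use its Cartesian coordinates in the basis of (\ref{jordan}). As $s$ and $\delta$ tend to zero, $W$ tends uniformly to $-A_0z/|A_0z|$. Put $\xi=\nabla\nu/\Lambda_*$ and fix $0<c<1/\Lambda_*$. For large $\tau$ and small $s$ and $\delta$, we have $|\xi|\le1$ and $-\ip\xi W\ge c$ at every $z\neq0$. Define
\[
\hat g(v,v)=\ip\xi v^2+|v|^2-\ip Wv^2 .
\]
Then $\hat g(v,v)\ge\ip\xi v^2$, with equality for $v=W$. Every path from $z$ to the origin therefore has $\hat g$-length at least $\nu(z)/\Lambda_*$, and the trajectory has exactly this length.

On a plane containing $\xi$ and $W$, the matrix of $\hat g$ has trace $1+|\xi|^2\le2$ and determinant $\ip\xi W^2\ge c^2$. On the orthogonal complement it is the identity. Each eigenvalue $\mu$ thus satisfies $\mu^2-2\mu+c^2\le0$, that is, $|\mu-1|\le\sqrt{1-c^2}$. A constant multiple of $\hat g$ is therefore $K$-regular with $K=(1+\sqrt{1-c^2})/c$. We conclude by letting $c\to1/\Lambda_*$.
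\end{proof}

\section{Conclusions}

For homogeneous systems with a linearly stable steady-state, the Minimum Dissipation Principle can hold only when the relaxation matrix is a multiple of the identity. In general it is replaced by the inequalities (\ref{sharp}). They hold throughout the basin of attraction in a suitable solution of the field equations, and no metric, curved or flat, improves their constants. The constants can be found by measuring the rates of small perturbations, without knowing the metric.

Our negative results hold for every metric, and so for the physical one. The existence results have a narrower meaning. The metric of Theorem \ref{flat} reproduces the symmetric transport coefficients at the steady-state, and that of Theorem \ref{sigma} reproduces the entropy production. We do not claim that either reproduces a given nonlinear flux-force relation, or that it solves the modified field equations of ref.~\cite{S09}. We have not determined when $\Lambda_*$ is attained, nor the exact value of $K_*$. Marginally stable steady-states and spatially extended systems lie outside our assumptions.

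\appendix
\section{Example: The Onsager Region}

Let $\alpha$ be the displacement of the extensive variables from equilibrium. To leading order the forces are $X=-C\alpha$ and the flows are $\dot\alpha=LX$. Here $-C$ is the Hessian of the entropy and $L$ is the Onsager matrix, and we take $C$ and $L$ to be symmetric and positive definite. In the coordinates $X$ we have $A=CL$ and $G=L$.

Since $LA=LCL$ is symmetric, $A$ has a $G$-orthonormal basis of eigenvectors. The Onsager matrix is therefore one of the inner products $G_s$, with $A_1=0$, and
\[
\eta(A,L)=\eta_*,\qquad\Lambda(A,L)=\Lambda_* .
\]
By (\ref{local}), the physical metric attains both optimal constants in the limit of small forces.

Let $\kappa=\lambda_{\max}/\lambda_{\min}$. Then $h_*=2/(\lambda_{\min}+\lambda_{\max})$ and $\rho_*=(\kappa-1)/(\kappa+1)$, so that
\begin{equation}
\eta_*=\frac{2\sqrt\kappa}{1+\kappa},
\end{equation}
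which is the constant in Kantorovich's inequality \cite{GR}. The Shortest Path Principle requires $L$ to be proportional to $C^{-1}$. For instance, two bodies cooling independently in the same bath, with rates in the ratio $4:1$, have $\eta_*=4/5$.

The bound of ref.~\cite{GBR} for gradient flows of quadratic functions states that $\Lambda(A,L)=O(\sqrt{\log\kappa})$ as $\kappa\to\infty$, uniformly in $n$. Widely separated rates thus lower the efficiency by a power of $\kappa$, while the detour and $K_*$ grow at most like $\sqrt{\log\kappa}$.

\section{Example: Two Chemical Reactions}

For $n=2$ put $\zeta=\tr A/(2\sqrt{\det A})$. If $\zeta\ge1$, the rates are real and $\eta_*=2\sqrt{\lambda_1\lambda_2}/(\lambda_1+\lambda_2)=1/\zeta$. If $\zeta\le1$, they have the same modulus and the same real part, and the weights drop out of (\ref{etastar}) and (\ref{lamstar}). Hence
\begin{equation}
\eta_*=\min(\zeta,1/\zeta),\qquad\text{and}\qquad \Lambda_*=1/\zeta\quad\text{if }\zeta\le1 .
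\end{equation}

Consider first the driven triangular reaction
\[
\dot c_i=k_+c_{i-1}+k_-c_{i+1}-(k_++k_-)c_i ,
\]
with indices modulo three and fixed total concentration. The rates are $\frac32(k_++k_-)\pm i\frac{\sqrt3}2(k_+-k_-)$. In terms of the cycle affinity $\mathcal A=3\log(k_+/k_-)$,
\begin{equation}
\Lambda_*=\frac1{\eta_*}=\sqrt{1+\tfrac13\tanh^2(\mathcal A/6)} .
\end{equation}
Relaxation can be made geodesic at $\mathcal A=0$ and at no other value of the driving.

Consider next the Brusselator \cite{GP}, with parameters $a,b>0$:
\[
\dot c_1=a-(b+1)c_1+c_1^2c_2,\qquad\dot c_2=bc_1-c_1^2c_2 .
\]
The steady-state $(a,b/a)$ is linearly stable for $b<1+a^2$, and
\begin{equation}
A=\begin{pmatrix}1-b&-a^2\\ b&a^2\end{pmatrix},\qquad \zeta=\frac{1+a^2-b}{2a}.
\end{equation}
This matrix is never a multiple of the identity, so in any metric almost no trajectory is a geodesic. On the curve $b=(1-a)^2$ we have $\eta_*=1$, but $A$ has a nontrivial Jordan block and this value is not attained. At all other stable parameter values, $\eta_*$ is attained by a complete flat metric on the basin of attraction. As $b$ approaches the oscillatory threshold $1+a^2$, the optimal efficiency vanishes and the optimal detour diverges as $2a/(1+a^2-b)$.

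\end{document}
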